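\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BN}{\widehat{B}}
\newcommand{\IRR}{\Psi^{\rm irr}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title{On Kellner's theorem about irregular pairs\\ of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_m$ be the $m$-th Bernoulli number, and let $(p,l)$ be an irregular pair for which
$B_l/l$ and $B_{l+p-1}/(l+p-1)$ differ modulo $p^2$. Kellner proved that, for each
$n\ge1$, exactly one positive index $m\equiv l \pmod{p-1}$ below $(p-1)p^{n-1}$ satisfies
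$p^n\mid B_m/m$. He also showed that a certain difference quotient $\Delta$ is the same at
all these indices, and that they determine the only zero of a $p$-adic zeta function.
We give a short proof of these results, together with the singular case $\Delta=0$.
They follow from one linear congruence, which we obtain by summing a polynomial over a
reduced residue system. No form of the Kummer congruences is assumed.
\end{abstract}

\section{Introduction}

The Bernoulli numbers are the rational numbers $B_m$ with generating function
\[
  \frac{z}{e^z-1}=\sum_{m\ge0}B_m\frac{z^m}{m!}.
\]
Multiplying by $(e^{Nz}-1)/z$ and comparing coefficients gives, for $m,N\ge1$,
\begin{equation}\label{eq-sum}
  S_m(N):=\sum_{a=0}^{N-1}a^m
  =B_mN+\sum_{k=1}^{m}\binom mk B_{m-k}\frac{N^{k+1}}{k+1}.
\end{equation}
For even $m\ge2$ we also recall two classical facts, see \cite[Ch.~15]{IR}.
Euler's formula for $\zeta(m)$ shows that $B_m\ne0$. By the theorem of von Staudt and
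Clausen, every prime $p$ with $p-1\mid m$ divides the denominator of $B_m$.

In what follows $p$ is an odd prime, $\varphi$ is Euler's function, and $\BN(m)=B_m/m$.
A rational number is \textsl{$p$-integral} if its denominator is prime to $p$.
For rational $x,y$ and a power $N$ of $p$, both $x\equiv y\pmod N$ and $N\mid x-y$
mean that $(x-y)/N$ is $p$-integral.

\begin{defin}
An \textsl{irregular pair} is a pair $(p,l)$ with $l\in\{2,4,\dots,p-3\}$ and
$p\mid B_l$. The number of such pairs for a given $p$ is denoted by $i(p)$.
\end{defin}

Kellner \cite[Thms.~3.1 and 3.2]{K1} described how an irregular pair gives rise to indices
$m$ with $p^n\mid\BN(m)$. His proof quotes the higher Kummer congruences of
Carlitz \cite{Ca} and Fresnel \cite{Fr}. Second differences give one lifting step, and
third differences, through a quadratic expansion, show that the step can be repeated.
In \cite[Sections 3--4]{K2} he starts from the same kind of congruences, controls difference
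quotients by Mahler series, and then lifts as in Hensel's lemma. A third route is to apply
Hensel's lemma to Iwasawa's power series \cite[Thm.~7.10]{Wa}, whose zeros were computed by
Wagstaff \cite{Wg}. That deduction is brief, but the series must first be constructed and
shown to have integral coefficients and to interpolate the Bernoulli numbers.

The proof below needs none of these inputs. Two short lemmas carry congruences between
powers of integers over to Bernoulli numbers. Applied to a binomial expansion, they compare
the step modulo $p^{n+1}$ directly with the step modulo $p^2$. After that, only a linear
equation modulo $p$ has to be solved. For the existence and uniqueness of the indices,
the only property of $B_m$ that we use is that it is the linear coefficient of the
polynomial \eqref{eq-sum}. Sections \ref{sect-prelim} and \ref{sect-main} work with finite
sums of rational numbers. The $p$-adic zeta function is treated in
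Section \ref{sect-padic}, and the sources of the individual ideas are given in
Remark \ref{rem-credit}.

\section{Preliminaries}\label{sect-prelim}

The following notions are those of \cite[Defs.~2.1 and 2.3]{K1}, except that we display
the order $n$ in the symbol $\Delta$.

\begin{defin}
For $n\ge1$ let $\IRR_n$ consist of the pairs $(p,m)$ with $m$ even,
$2\le m<\varphi(p^n)$, and $p^n\mid\BN(m)$. These are the
\textsl{irregular pairs of order $n$}, and $i_n(p)$ is their number for a given $p$.
Thus $i_1(p)=i(p)$. A pair $(p,m')$ of order greater than $n$ is \textsl{related} to
$(p,m)\in\IRR_n$ if $m'\equiv m\pmod{\varphi(p^n)}$.
For $(p,m)\in\IRR_n$ the integer $\Delta^{(n)}_{(p,m)}\in\{0,\dots,p-1\}$ is given by
\[
  \Delta^{(n)}_{(p,m)}\equiv\frac{\BN(m+\varphi(p^n))-\BN(m)}{p^n}\pmod p .
\]
The right side is $p$-integral, as the proof of Proposition \ref{prop-lift} will show.
For $n=1$ we omit the superscript.
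\end{defin}

We attach the Euler factor to $\BN(m)$ by setting
\[
  \beta(m)=(1-p^{m-1})\BN(m).
\]
For $m\ge2$ this factor is $\equiv1\pmod p$. Hence $\beta(m)$ and $\BN(m)$ are divisible
by the same powers of $p$, and
\begin{equation}\label{eq-euler}
  p^n\mid\beta(m)\quad\Longrightarrow\quad\beta(m)\equiv\BN(m)\pmod{p^{n+1}}.
\end{equation}

Let $V\subset\QQ[x]$ be the $\QQ$-span of the monomials $x^m$ with $p-1\nmid m$.
For $G\in V$ and a power $N>1$ of $p$ put
\[
  \sigma_N(G)=\sum_{0<a<N,\ p\,\nmid\, a}G(a).
\]

\begin{lemma}\label{lem-sum}
Let $G\in V$. If $G(a+tN)\equiv G(a)\pmod N$ for all integers $a,t$ with $p\nmid a$,
then $\sigma_N(G)\equiv0\pmod N$.
\end{lemma}

\begin{proof}
We use induction on the number of monomials of $G$, the case $G=0$ being trivial.
Let $x^m$ occur in $G$, and let $g$ be a primitive root modulo $p$. The polynomial
$G_1(x)=G(gx)-g^mG(x)$ satisfies the same hypothesis and has fewer monomials.
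Multiplication by $g$ permutes the reduced residue classes modulo $N$, so
\[
  0\equiv\sigma_N(G_1)\equiv(1-g^m)\,\sigma_N(G)\pmod N .
\]
The factor $1-g^m$ is prime to $p$, because $p-1\nmid m$.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $F(x)=\sum c_mx^m\in V$. If $F(a)$ is $p$-integral for all integers $a$ prime to $p$,
then $b=\sum c_m\beta(m)$ is $p$-integral.
\end{lemma}

\begin{proof}
Put $G(x)=\sum c_mx^m/m$. By \eqref{eq-sum} and Taylor's formula there are polynomials
$R$ and $H$ over $\QQ$, independent of $N$, such that
\begin{align*}
  \sigma_N(G)&=\sum\frac{c_m}{m}\bigl(S_m(N)-p^mS_m(N/p)\bigr)=bN+N^2R(N),\\
  G(x+y)&=G(x)+y\,F(x)/x+y^2H(x,y).
\end{align*}
Take the power $N$ of $p$ so large that $NR$ and $NH$ have $p$-integral coefficients.
The second identity, with $x=a$ and $y=tN$, shows that $G$ satisfies the hypothesis of
Lemma \ref{lem-sum}. Therefore $b=\sigma_N(G)/N-NR(N)$ is $p$-integral.
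\end{proof}

We can now prove the congruence on which everything else rests.

\begin{prop}\label{prop-linear}
Let $l,m$ be positive integers with $m\equiv l\not\equiv0\pmod{p-1}$. Then
$\delta_l=(\beta(l+p-1)-\beta(l))/p$ is $p$-integral, and for all $n\ge1$ and $j\ge0$
\begin{equation}\label{eq-linear}
  \beta(m+j\varphi(p^n))\equiv\beta(m)+jp^n\delta_l\pmod{p^{n+1}}.
\end{equation}
\end{prop}

\begin{proof}
Let $p\nmid a$ and write $a^{p-1}=1+pq$ with $q\in\ZZ$. Lemma \ref{lem-transfer}, applied
to $(x^{l+p-1}-x^l)/p$, gives the first claim. Since $p$ is odd, the binomial theorem and
induction on $n$ give $a^{\varphi(p^n)}\equiv1+p^nq\pmod{p^{n+1}}$.
As $a^m\equiv a^l\pmod p$, it follows that
\[
  a^{m+j\varphi(p^n)}-a^m\equiv jp^nq\,a^l=jp^{n-1}(a^{l+p-1}-a^l)\pmod{p^{n+1}}.
\]
So Lemma \ref{lem-transfer} applies to
\[
  F(x)=p^{-n-1}\Bigl(x^{m+j\varphi(p^n)}-x^m-jp^{n-1}(x^{l+p-1}-x^l)\Bigr),
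\]
and its conclusion is \eqref{eq-linear}.
\end{proof}

\begin{remark}\label{rem-credit}
The statement of Lemma \ref{lem-transfer} is known. It is a form of the abstract Kummer
congruences \cite[(4.0.6)]{Ka} for Mazur's measure, usually written with an additional
factor $1-c^m$; see \cite[Ch.~II]{Ko} and the introduction of \cite{Pa}.
The approximation of Bernoulli numbers by power sums to a large modulus is classical and
underlies \cite{KL}. Permuting residues by a multiplier is the idea behind Voronoi's
congruence \cite[Ch.~15, \S2]{IR}, and the proof of the Kummer congruences from it is the
closest relative of our two lemmas. Johnson \cite{J2} and Goodman \cite{Go} use related
symmetries under roots of unity. What we change is to sum the whole polynomial $G$ at once.
The hypothesis on $F$ then says that the linear Taylor term is negligible. Thus no sums
with the floor function appear, the factor $1-g^m$ is simply cancelled, and no denominator
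has to be estimated.

The case $n=1$, $m=l$ of \eqref{eq-linear} is in Sun \cite{Su}. The general case is
equivalent to a congruence for difference quotients that Kellner derives from Mahler series
in \cite[Section 3]{K2}; see also \cite[Thm.~4.10]{K1}. The digit-by-digit lifting in the
next section is the usual Hensel argument, as in \cite[Prop.~2.7]{K1} and
\cite[Section 4]{K2}. Its first step occurs already in Vandiver \cite{Va} and
Johnson \cite{J1}.
\end{remark}

\section{Main results}\label{sect-main}

The next two theorems are \cite[Thms.~3.1 and 3.2]{K1}. The first also includes the
recursion of \cite[Thm.~4.1]{K1}.

\begin{theorem}[Kellner]\label{thm-main}
Let $(p,l)\in\IRR_1$ with $\Delta_{(p,l)}\ne0$. For every $n\ge1$ precisely one integer
$l_n$ satisfies
\[
  l_n\equiv l\pmod{p-1},\qquad l\le l_n<\varphi(p^n),\qquad p^n\mid\BN(l_n).
\]
In other words, $(p,l)$ has a single related pair $(p,l_n)$ of each order $n>1$. Moreover:
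\begin{enumerate}
\item $l_{n+1}=l_n+s_{n+1}\varphi(p^n)$, where $0\le s_{n+1}<p$ and
  $s_{n+1}\Delta_{(p,l)}\equiv-p^{-n}\BN(l_n)\pmod p$;
\item the sequence $(l_n)$ is nondecreasing and tends to infinity;
\item $\Delta^{(n)}_{(p,l_n)}=\Delta_{(p,l)}$ for all $n$.
\end{enumerate}
If $\Delta_{(p,l)}\ne0$ for every irregular pair belonging to $p$, then $i_n(p)=i(p)$
for all $n$.
\end{theorem}

\begin{theorem}[Kellner]\label{thm-sing}
Let $(p,m)\in\IRR_n$ with $\Delta^{(n)}_{(p,m)}=0$.
\begin{enumerate}
\item If $(p,m)\notin\IRR_{n+1}$, then no pair of higher order is related to $(p,m)$.
\item If $(p,m)\in\IRR_{n+1}$, then the related pairs of order $n+1$ are the $p$ pairs
  $(p,m+j\varphi(p^n))$ with $0\le j<p$, and $\Delta^{(n+1)}$ vanishes for each of them.
\end{enumerate}
\end{theorem}

For instance, the tables of \cite{K1} give $\Delta_{(37,32)}=21$ and
$\BN(32)/37\equiv1\pmod{37}$. Hence $s_2=7$ and $l_2=32+7\cdot36=284$.

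We read off both theorems from one proposition. For $(p,l)\in\IRR_1$ put
\[
  Z_n(l)=\{m:\ (p,m)\in\IRR_n,\ m\equiv l\ (\mathrm{mod}\ p-1)\}.
\]

\begin{prop}\label{prop-lift}
Let $n\ge1$, and in {\rm(1)} and {\rm(2)} let $(p,l)\in\IRR_1$.
\begin{enumerate}
\item[\rm(1)] $\Delta^{(n)}_{(p,m)}=\Delta_{(p,l)}\equiv\delta_l\pmod p$ for all
  $m\in Z_n(l)$.
\item[\rm(2)] $Z_{n+1}(l)$ consists of the numbers $m+j\varphi(p^n)$ with $m\in Z_n(l)$,
  $0\le j<p$, and
  \begin{equation}\label{eq-digit}
    p^{-n}\BN(m)+j\,\Delta_{(p,l)}\equiv0\pmod p .
  \end{equation}
\item[\rm(3)] If $(p,m)\in\IRR_n$, then $m\in Z_n(l)$ for exactly one $(p,l)\in\IRR_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $j=1$ in \eqref{eq-linear}. Both values of $\beta$ are divisible by $p^n$, so
\eqref{eq-euler} gives $\BN(m+\varphi(p^n))-\BN(m)\equiv p^n\delta_l\pmod{p^{n+1}}$.
Thus $\Delta^{(n)}_{(p,m)}\equiv\delta_l\pmod p$. This includes the case $n=1$, $m=l$.

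(2) Let $0<m'<\varphi(p^{n+1})$ and $m'\equiv l\pmod{p-1}$. Division with remainder gives
$m'=m+j\varphi(p^n)$ with $0\le m<\varphi(p^n)$ and $0\le j<p$. Since
$m\equiv l\pmod{p-1}$, the number $m$ is even and at least $2$. By \eqref{eq-linear},
\[
  m'\in Z_{n+1}(l)\quad\Longleftrightarrow\quad
  \beta(m)+jp^n\delta_l\equiv0\pmod{p^{n+1}}.
\]
The congruence on the right forces $p^n\mid\beta(m)$, that is, $m\in Z_n(l)$. For such $m$
it is equivalent to \eqref{eq-digit}, by \eqref{eq-euler} and (1).

(3) The theorem of von Staudt and Clausen excludes $p-1\mid m$. So $m=l+j(p-1)$ with a
unique $l\in\{2,4,\dots,p-3\}$ and $j\ge0$. The case $n=1$ of \eqref{eq-linear} gives
$\beta(l)\equiv\beta(m)\equiv0\pmod p$, whence $(p,l)\in\IRR_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We have $Z_1(l)=\{l\}$. Since $\Delta_{(p,l)}\ne0$, the congruence \eqref{eq-digit} has
exactly one solution $j$ for each $m\in Z_n(l)$. By induction, every $Z_n(l)$ has a single
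element $l_n$, and these elements obey the stated recursion. In particular
$l_n\le l_{n+1}$. If the sequence were bounded, it would have a final value $m$. Then every
power of $p$ would divide $\BN(m)$, contrary to $B_m\ne0$. The assertions on $\Delta$ and
on $i_n(p)$ follow from parts (1) and (3) of Proposition \ref{prop-lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sing}]
By Proposition \ref{prop-lift} we have $m\in Z_n(l)$ for some $l$ with $\Delta_{(p,l)}=0$,
and $\Delta^{(n+1)}$ vanishes on $Z_{n+1}(l)$. Now \eqref{eq-digit} holds for all $j$ if
$p^{n+1}\mid\BN(m)$, and for no $j$ otherwise. This determines the related pairs of order
$n+1$. By repeated use of part (2) of the proposition, a related pair of any higher order
reduces modulo $\varphi(p^{n+1})$ to one of order $n+1$. So in the first case there is none.
\end{proof}

\section{A $p$-adic view}\label{sect-padic}

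We write $\ZZ_p$ for the $p$-adic integers and $|x|_p=p^{-\ord_px}$.
For $(p,l)\in\IRR_1$, the $p$-adic zeta function $\zeta_{p,l}$ of Kubota and
Leopoldt \cite{KL} is the continuous function on $\ZZ_p$ with
\[
  \zeta_{p,l}(s)=-\beta(l+(p-1)s),\qquad s=0,1,2,\dots
\]
Its existence is a by-product of the next proof. The theorem contains the unique zero of
\cite[Thm.~4.6]{K1} and the strong Kummer congruences of \cite[Thm.~4.10]{K1}.

\begin{theorem}[Kellner]\label{thm-padic}
Let $(p,l)\in\IRR_1$. For distinct $s,t\in\ZZ_p$ we have
\begin{equation}\label{eq-quot}
  \frac{\zeta_{p,l}(s)-\zeta_{p,l}(t)}{p\,(s-t)}\equiv-\Delta_{(p,l)}\pmod{p\ZZ_p}.
\end{equation}
If $\Delta_{(p,l)}\ne0$, then $|\zeta_{p,l}(s)-\zeta_{p,l}(t)|_p=|p(s-t)|_p$, and the only
zero of $\zeta_{p,l}$ is
\[
  \chi_{(p,l)}=\lim_{n\to\infty}\frac{l_n-l}{p-1}=s_2+s_3p+s_4p^2+\cdots .
\]
In particular $|\zeta_{p,l}(s)|_p=|p(s-\chi_{(p,l)})|_p$ for all $s\in\ZZ_p$ in this case.
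\end{theorem}

\begin{proof}
For integers $s>t\ge0$ write $s-t=jp^{n-1}$ with $p\nmid j$. Take $m=l+(p-1)t$ in
\eqref{eq-linear} and divide by $jp^n$. Since $\delta_l\equiv\Delta_{(p,l)}\pmod p$, we
obtain \eqref{eq-quot}. So $\zeta_{p,l}$ is uniformly continuous on the nonnegative
integers, which are dense in $\ZZ_p$. It therefore has a unique continuous extension to
$\ZZ_p$, and \eqref{eq-quot} passes to the limit.

If $\Delta_{(p,l)}\ne0$, the quotient in \eqref{eq-quot} is a unit. This gives the equality
of absolute values and shows that $\zeta_{p,l}$ is injective. By Theorem \ref{thm-main},
the numbers $(l_n-l)/(p-1)$ are the partial sums of the series for $\chi_{(p,l)}$, and
$p^n\mid\beta(l_n)$. Hence $\zeta_{p,l}(\chi_{(p,l)})=-\lim\beta(l_n)=0$.
\end{proof}

\end{document}
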